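\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
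\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{Every Weil Number Occurs in the Zeta Function\\ of a Smooth Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to Tate twist, the factors of the zeta functions of smooth projective hypersurfaces over a finite field: every Weil polynomial is such a factor. One degree suffices, namely $p^2+1$ in odd characteristic $p$ and $9$ in characteristic $2$. Moreover, the motive $h^1$ of every abelian variety over a finite field is, up to Tate twist, a direct summand of the Chow motive of a smooth hypersurface of that degree.
\end{abstract}

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$ and $X\subset\mathbb{P}^{n+1}$ a smooth hypersurface over $\Fq$. Its zeta function has the form
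\[Z_{X/\Fq}(t)=\frac{P_X(t)^{(-1)^{n+1}}}{(1-t)(1-qt)\cdots(1-q^nt)},\qquad P_X(t)=\det\bigl(1-t\,\mathrm{Frob}\mid H^n(X)^{\mathrm{prim}}\bigr).\]
Call $R\in1+t\Z[t]$ a \emph{Weil polynomial of weight $i$} if all its complex reciprocal roots have absolute value $q^{i/2}$, and call these roots \emph{Weil integers of weight $i$}. By Deligne's theorem, every factor of $P_X$ is a Weil polynomial of weight $n$.

When $X$ has automorphisms, $P_X$ splits, and the factors often belong to quite different varieties. For Fermat hypersurfaces they are given by Jacobi sums \cite{Weil}; see \cite{Brunjes} for twisted forms. Candelas, de la Ossa and Rodriguez-Villegas found the zeta functions of two curves, with $t$ replaced by $qt$, inside that of the Dwork quintic \cite{CdlORV}. For Dwork hypersurfaces of any degree, factorizations were obtained by Kloosterman \cite{Kloosterman} and by Goutet \cite{Goutet1,Goutet2}, and Katz related the pieces to hypergeometric sheaves \cite{Katz}. Our starting point is \cite{Goutet1}, where the factors are read off from the isotypic decomposition of the cohomology.

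These works begin with a hypersurface and look for its factors. We consider the inverse problem: which polynomials are factors for \emph{some} smooth hypersurface? For abelian varieties the corresponding problem is solved by the theorem of Honda and Tate \cite{Honda,Tate}. That solution does not carry over directly, since a smooth hypersurface of dimension at least $2$ has no non-constant map to an abelian variety, and projecting a variety to a hypersurface creates singularities. We prove that, up to Tate twist, the answer is nevertheless the same. Throughout the article,
\[\text{$Q$ is a fixed power of $p$ with $Q\geq\max(p^2,8)$.}\]

\begin{theorem}\label{thm:zeta}
Let $R$ be a Weil polynomial of weight $i\geq0$. There are an integer $j\geq0$ and a smooth hypersurface $X$ over $\Fq$, of degree $Q+1$ and dimension $i+2j$, such that $R(q^jt)$ divides $P_X(t)$.
\end{theorem}

In weight one the factor comes from an algebraic correspondence.

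\begin{theorem}\label{thm:motive}
Let $A$ be an abelian variety over $\Fq$. There are an integer $r$ and a smooth hypersurface $X$ over $\Fq$, of degree $Q+1$ and dimension $2r+1$, such that $h^1(A)(-r)$ is a direct summand of the Chow motive $h(X)$ with rational coefficients.
\end{theorem}

Thus the zeta function of any variety over $\Fq$ is assembled from twisted factors of zeta functions of smooth hypersurfaces of degree $Q+1$. Under Tate's conjecture, these hypersurfaces account for all motives over $\Fq$ (Corollary~\ref{cor:all}). Theorems~\ref{thm:zeta} and~\ref{thm:motive} are unconditional, and we know of no earlier result of this kind. The twist they produce is very large, and we do not know whether it can be removed. The proof says nothing about abelian varieties which are not defined over a finite field.

The proof has two parts. In the first, we take a function $h$ on an affine curve $U$ and place the cohomology of the Artin--Schreier sheaf of $h$ inside an isotypic component of a smooth hypersurface. The equations of $U$ are imposed by auxiliary variables, as in Dwork's work \cite{Dwork}. This device ordinarily gives a very singular hypersurface. We use the freedom of replacing a term by its $p$-th power to make the leading form Hermitian, somewhat as $p$-th powers are added to a map in \cite{Kedlaya} to control it at infinity. This works provided that the poles of $h$ are large compared with the genus of $U$ and have a particular shape.

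In the second part we show that every Weil integer of weight one is carried by such a pair $(U,h)$. We obtain it from a Hecke character, by a variant of Honda's argument, and hence from a Hilbert modular form. We then locate it on an Igusa curve. The use of Igusa curves to carry principal series is classical (see \cite{MazurWiles} for modular curves), and we rely on Carayol's version for Shimura curves \cite{Carayol1,Carayol2}. The ramification of Igusa curves is also classical (see \cite{Gross}). What we add is the observation that it has exactly the shape needed in the first part.

The tools and the quoted results are collected in \S\ref{sec:prelim}. The hypersurface is constructed in \S\ref{sec:hyp}. Igusa curves are shown to satisfy the hypotheses of that construction in \S\ref{sec:igusa}, and their Frobenius eigenvalues are studied in \S\ref{sec:eigen}. The two theorems are proved in \S\ref{sec:zeta}, which ends with examples. The notation is listed in \S\ref{sec:notation}.

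\section{Preliminaries}\label{sec:prelim}

We fix conventions on Artin--Schreier sheaves, introduce the hypersurfaces to be used, and state what we need from Carayol's work. Let $\Fbar$ be an algebraic closure of $\Fq$. Cohomology is always taken over $\Fbar$, with coefficients in $\Qlbar$ for some $\ell\neq p$, and we fix an embedding $\overline{\Q}\subset\Qlbar$. Curves are not assumed to be connected. We set
\begin{equation}\label{eq:constants}
\nu=Q^2,\qquad \mu=\lceil\nu/2\rceil+p,\qquad \kappa=pQ\nu .
\end{equation}

\subsection{Artin--Schreier sheaves}\label{sub:AS}

Fix a non-trivial character $\psi$ of $\F_p$ and put $\wp(y)=y^p-y$. For a function $f$ on a variety $Y$, let $\cL(f)$ be the rank one sheaf attached to $\psi$ and to the covering $\wp(y)=f$. We write $H^i_c(Y,f)$ for its cohomology with compact support. The following facts are standard.
\begin{enumerate}
\item The sheaf $\cL(f)$ depends only on $f$ modulo $\wp(\cO(Y))$. In particular $H^*_c(\A^1,cw^Q)=0$ for $c\in\Fbar^*$.
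\item If $Y'\to Y$ is finite, \'etale and surjective, then $H^i_c(Y,f)$ is a direct summand of $H^i_c(Y',f)$.
\item Suppose that $Y$ and $f$ are defined over $\F_{q^m}$ and that $\alpha^m$ is a Frobenius eigenvalue on $H^i_c(Y,f)$. Then $\alpha$ is a Frobenius eigenvalue when $Y$ is regarded as a scheme over $\Fq$, because the new Galois representation is induced from the old one.
\end{enumerate}

\subsection{Hypersurfaces of Hermitian type}

We say that $W\in\Fq[x_1,\dots,x_n]$ is \emph{of Hermitian type} if, for some permutation $\sigma$,
\[W=\sum_{i=1}^n x_ix_{\sigma(i)}^Q+(\text{terms of degree}\leq Q).\]
Let $X_W\subset\mathbb{P}^{n+1}$ be the closure of the affine hypersurface $X_W^\circ$ defined by $y^Q-y=W(x)$. It has degree $Q+1$. Over $\Fbar$, the group $\F_Q$ acts on it by translation of $y$.

\begin{lemma}\label{lem:hermitian}
The hypersurface $X_W$ is smooth. The sum of the isotypic components of $H^*(X_W)$ for the non-trivial characters of $\F_Q$ which factor through $\Tr\colon\F_Q\to\F_p$ lies in $H^n(X_W)^{\mathrm{prim}}$. It is isomorphic, compatibly with Frobenius, to $\bigoplus_{b\in\F_p^*}H^n_c(\A^n,bW)$.
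\end{lemma}

\begin{proof}
The homogeneous equation is $y^Qz-yz^Q=\sum x_ix_{\sigma(i)}^Q+zW'(x,z)$, with $W'$ homogeneous of degree $Q$. At a singular point, the derivative in $y$ gives $z=0$. The derivatives in the $x_i$ then give $x=0$, and the derivative in $z$ gives $y=0$. So there is no singular point.

The group $\F_Q$ acts trivially on the section $z=0$. Hence $H^*(X_W)$ and $H^*_c(X_W^\circ)$ have the same non-trivial isotypic components. They lie in the primitive cohomology because the hyperplane class is invariant. Finally, the quotient of $X_W^\circ$ by the kernel of the trace is the covering $\wp(y_1)=W$, where $y_1=y+y^p+\dots+y^{Q/p}$.
\end{proof}

\subsection{Reduction of Shimura curves}\label{sub:carayol}

Let $F\neq\Q$ be a totally real field and $\gp$ a prime of $F$ with residue field $\F_\kappa$. Let $\cO$ be the ring of integers of $F_\gp$ and $\varpi$ a uniformizer. Let $B$ be a quaternion algebra over $F$ which is split at $\gp$ and at exactly one real place. Denote by $M_m$ the Shimura curve attached to $B$ with full level $\gp^m$ and a sufficiently small level away from $\gp$. The following statements are in \cite[\S\S6, 7, 9]{Carayol1} for (a) and (b), and in \cite[\S\S2, 4--6, 10--11]{Carayol2} for (c).

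\begin{theorem}[Carayol]\label{thm:carayol}\leavevmode
\begin{enumerate}
\item The curve $M_0$ has a smooth proper model over $\cO$; let $M$ be its geometric special fibre. The limit over the levels away from $\gp$ carries a divisible $\cO$-module $E$ of dimension $1$ and height $2$, whose $\gp^m$-torsion $E_m$ descends to $M$ for $m\leq2$. Each completed local ring of $M$ is the universal deformation ring, on $\Fbar$-algebras, of the corresponding fibre of $E$. The supersingular points, where $E$ is connected, form a finite set which meets every component of $M$.
\item For $m=1,2$, let $I_m$ be the \'etale $(\cO/\gp^m)^*$-torsor over the ordinary locus of $M$ which classifies generators of the \'etale quotient $E_m^{\mathrm{et}}$. Drinfeld bases provide models of the geometric components of $M_2$; let $\widetilde M$ be the disjoint union of the normalizations of their geometric special fibres. The group $GL_2(\cO/\gp^2)$ acts on $\widetilde M$. Each component $Y$ of $\widetilde M$ maps by a universal homeomorphism onto the smooth compactification of a component of $I_2$. On the ordinary points of $Y$, the kernel of the Drinfeld basis is a fixed direct summand $\mathfrak l$ of rank one of $(\cO/\gp^2)^2$. The stabilizer of $\mathfrak l$ in $SL_2(\cO/\gp^2)$ preserves $Y$, and acts on $I_2$ through its action on $(\cO/\gp^2)^2/\mathfrak l$.
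\item Let $\pi$ be a cuspidal representation of $GL_2$ over $F$ of parallel weight $2$ which is in the discrete series at the finite places ramified in $B$. Suppose that $\pi_\gp$ is an irreducible principal series, and that the space $\pi_\gp^{(2)}$ of its vectors of full level $\gp^2$ is non-zero. Let $\sigma(\pi)$ be the Galois representation attached to $\pi$. If the level away from $\gp$ is small enough, then $\pi_\gp^{(2)}\otimes\sigma(\pi)$ is a subquotient of $H^1(\widetilde M)$, compatibly with $GL_2(\cO/\gp^2)$ and with a power of a Frobenius element at $\gp$.
\end{enumerate}
\end{theorem}

The reason for (c) is that $H^1(M_2)$ and $H^1(\widetilde M)$ differ by terms supported at the supersingular points. These are made of automorphic forms on a quaternion algebra ramified at $\gp$, so $\pi$ does not contribute to them.

\section{The hypersurface attached to a curve}\label{sec:hyp}

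In \S\ref{sub:pres} we attach a polynomial of Hermitian type to a curve given by equations of a special form. In \S\ref{sub:data} we introduce local conditions on a curve, and in \S\ref{sub:RR} we show that they guarantee the existence of such equations.

\subsection{Presentations}\label{sub:pres}

\begin{definition}\label{def:pres}
Let $U$ be a smooth affine curve over $\Fq$ and $h\in\cO(U)$. A \emph{presentation} of $(U,h)$ consists of a function $s$ and generators $c_1,\dots,c_r$ of the $\Fq$-algebra $\cO(U)$ with the following properties. Put $v_i=c_i^p$, and let $\mathcal F_m$ be the space of functions which are polynomials of degree $\leq m$ in $s,v_1,\dots,v_r$. Then
\begin{enumerate}
\item $c_1,\dots,c_r\in\mathcal F_p$;
\item $s^Q,v_2^Q,\dots,v_r^Q\in\mathcal F_{Q-1}$;
\item $h\in sv_1^Q+\mathcal F_Q+\wp(\cO(U))$.
\end{enumerate}
\end{definition}

By (a), the functions $s,v_1,\dots,v_r$ embed $U$ as a closed subscheme of $\A^{r+1}$, whose coordinates we call $S,V_1,\dots,V_r$. Choose polynomials in these coordinates as follows:
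\begin{itemize}
\item $\tilde c_i$ has degree $\leq p$ and restricts to $c_i$;
\item $\rho_1=S^Q+\cdots$ and $\rho_i=V_i^Q+\cdots$ (for $i\geq2$) vanish on $U$, the omitted terms having degree $<Q$;
\item $\tilde h=SV_1^Q+\cdots$ restricts to $h$ modulo $\wp(\cO(U))$, the omitted terms having degree $\leq Q$.
\end{itemize}
With $r$ further variables $w_i$, set
\begin{equation}\label{eq:W}
W=\tilde h+\sum_{i=1}^r\bigl(w_i\rho_i+w_i^QV_i-w_i^{Q/p}\tilde c_i\bigr),\qquad \varepsilon_i=\rho_i^Q+V_i-\tilde c_i^{\,p}.
\end{equation}
Let $U'\subset\A^{r+1}$ be the subscheme defined by $\varepsilon_1=\dots=\varepsilon_r=0$.

\begin{proposition}\label{prop:gadget}
The polynomial $W$ is of Hermitian type. The scheme $U'$ is a smooth curve, and $U$ is open and closed in it. For $b\in\F_p^*$, restriction to $U'\times\A^r$ followed by the trace map of $\A^r$ is an isomorphism
\[H^{2r+1}_c(\A^{2r+1},bW)\xrightarrow{\ \sim\ }H^1_c(U',b\tilde h)(-r).\]
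In particular, $H^1_c(U,h)(-r)$ is a direct summand of $H^{2r+1}_c(\A^{2r+1},W)$.
\end{proposition}

\begin{proof}
Since $Q\geq p^2$, we have $Q/p+p\leq Q$. So $W$ has degree $Q+1$ and leading form
\[SV_1^Q+V_1w_1^Q+w_1S^Q+\sum_{i\geq2}(w_iV_i^Q+V_iw_i^Q),\]
which has the required shape. Since $d\varepsilon_i=dV_i$, the scheme $U'$ is \'etale over the $S$-line. The $\varepsilon_i$ vanish on $U$, so $U$ is a closed curve in the smooth curve $U'$, hence a union of connected components.

Raising $w_i\rho_i$ to the power $Q$ and $w_i^{Q/p}\tilde c_i$ to the power $p$, we find a polynomial $\Omega$ such that
\begin{equation}\label{eq:Omega}
W=\tilde h+\sum_i w_i^Q\varepsilon_i+\wp(\Omega).
\end{equation}
By \S\ref{sub:AS}(a), the sheaf $\cL(bW)$ has no cohomology with compact support on the fibres of $\A^{2r+1}\to\A^{r+1}$ outside $U'$. On $U'\times\A^r$ it is the pull-back of $\cL(b\tilde h)$. The isomorphism follows.
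\end{proof}

\subsection{Igusa data}\label{sub:data}

For a closed point $x$ of a smooth curve, let $\cO_x$ be the completed local ring and $K_x$ its field of fractions.

\begin{definition}\label{def:datum}
An \emph{Igusa datum} over a subfield of $\Fbar$ is a quadruple $(C,D,s,h)$. Here $C$ is a smooth projective curve, $D$ is a reduced divisor meeting every component, and $s,h$ are functions on $U=C\setminus D$ such that
\begin{enumerate}
\item $ds$ has no zero on $U$;
\item for each $x\in D$ there are $s_x,\theta_x\in K_x$ with $\ord_xs_x=\kappa+1=-\ord_x\theta_x$ and
\[s-s_x\in K_x^p,\qquad h-s_x\theta_x^\kappa\in\wp(K_x)+\cO_x.\]
\end{enumerate}
\end{definition}

A disjoint union of Igusa data is an Igusa datum, and an Igusa datum over $\F_{q^m}$ is also one over $\Fq$. An Igusa datum over $\Fbar$ descends to a finite field. Indeed, write $s_x=s-b_x^p$ and $h-s_x\theta_x^\kappa\in\wp(y_x)+\cO_x$. Condition (b) persists when the Laurent series $b_x,\theta_x,y_x$ are replaced by long enough truncations, and these involve finitely many coefficients.

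\subsection{The presentation of an Igusa datum}\label{sub:RR}

Let $(C,D,s,h)$ be an Igusa datum over $\Fq$. For $f\in K_x$ put $\|f\|=-\ord_x(f)/(\kappa+1)$; for $f\in\cO(U)$, let $\|f\|$ be the maximum of these numbers over $x\in D$. Let $\cR_j$ be the space of $f\in\cO(U)$ with $\|f\|\leq j$.

The divisor of $ds$ is $\kappa D$. By Serre duality, $H^1(C,\cO_C((\kappa+1)D))=0$. This means:
\begin{equation}\label{eq:approx}
\text{for any $(f_x)\in\textstyle\prod_{x\in D}K_x$ there is $f\in\cO(U)$ with $\|f-f_x\|\leq1$ for all $x$.}
\end{equation}
Write $s=s_x+b_x^p$. By \eqref{eq:approx}, after subtracting a $p$-th power from $s$ we may assume that $\|b_x\|\leq1$ for all $x$. Then $\|s\|\leq p$.

\begin{lemma}\label{lem:pbasis}
Every $f\in\cR_j$ can be written $\sum_{l=0}^{p-1}s^lf_l^p$ with $f_l\in\cO(U)$ and $\|f_l\|\leq j/p+p$.
\end{lemma}

\begin{proof}
As $s$ is \'etale, $1,s,\dots,s^{p-1}$ is a basis of $\cO(U)$ over $\cO(U)^p$. This defines the $f_l$. At $x\in D$, write also $f=\sum_{i=0}^{p-1}s_x^ig_i^p$. The non-zero terms have distinct orders modulo $p$, and $\|s_x\|=-1$. Hence $\|g_i\|\leq(j+i)/p$. Substituting $s_x=s-b_x^p$ gives
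\[f_l=\sum_{i\geq l}\binom il(-b_x)^{i-l}g_i,\]
and so $\|f_l\|\leq(p-1)+(j+p-1)/p$.
\end{proof}

By \eqref{eq:approx}, choose $c_1\in\cO(U)$ with $\|c_1-\theta_x^\nu\|\leq1$ for all $x$. Then $\|c_1\|=\nu$ at every point of $D$. Let $c_2,\dots,c_r$ be a basis of $\cR_\mu$ over $\Fq$, and let $\cG_m$ be the space of functions which are polynomials of degree $\leq m$ in $c_1,\dots,c_r$.

\begin{lemma}\label{lem:generation}
For every $m\geq0$ we have $\cR_{2\mu+m\nu}\subset\cG_{m+2}$.
\end{lemma}

\begin{proof}
On a geometric component of $C$ of genus $g$, the divisor $(\kappa+1)D$ has degree at least $\max(2g-1,3)$. So $\mu(\kappa+1)D$ has degree at least $2g+1$, and $\cR_{2\mu}$ is spanned by products of two elements of $\cR_\mu$ by \cite[Theorem~6]{Mumford}. This is the case $m=0$.

Let $m\geq1$ and $f\in\cR_{2\mu+m\nu}$. Choose $f'\in\cO(U)$ with $\|f'-f/c_1\|\leq1$ at every point of $D$. Then $f'\in\cR_{2\mu+(m-1)\nu}$ and $f-c_1f'\in\cR_{\nu+1}\subset\cR_{2\mu}$. We conclude by induction.
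\end{proof}

\begin{theorem}\label{thm:pres}
The functions $s,c_1,\dots,c_r$ form a presentation of $(U,h)$.
\end{theorem}

\begin{proof}
The $c_i$ generate $\cO(U)$ by Lemma~\ref{lem:generation}. Note that $f\in\cG_m$ implies $f^p\in\mathcal F_m$. From \eqref{eq:constants} and $Q\geq\max(p^2,8)$ we get
\[Q\leq\mu,\qquad \nu+2p\leq2\mu,\qquad \mu\leq\tfrac56\nu\leq\tfrac{Q-3}{Q-2}\nu .\]

(a) Each $c_i$ lies in $\cR_\nu$, and $\nu/p+p\leq\mu$. Lemma~\ref{lem:pbasis} gives $c_i=\sum s^lf_l^p$ with $f_l\in\cR_\mu\subset\cG_1$. Hence $c_i\in\mathcal F_p$.

(b) We have $s^{Q/p}\in\cR_Q\subset\cG_1$, so $s^Q\in\mathcal F_1$. For $i\geq2$ we have $c_i^Q\in\cR_{Q\mu}$, and $Q\mu\leq2\mu+(Q-3)\nu$. Hence $c_i^Q\in\cG_{Q-1}$ and $v_i^Q\in\mathcal F_{Q-1}$.

(c) Since $\kappa=pQ\nu$, we have in $K_x$
\[sv_1^Q=s_x\theta_x^\kappa+\bigl(b_x\theta_x^{Q\nu}\bigr)^p+s\,(c_1-\theta_x^\nu)^{pQ}.\]
The last term has size at most $p+pQ\leq Q\nu+1$. Modulo $\wp(K_x)$, the middle term equals $b_x\theta_x^{Q\nu}$, which has size at most $Q\nu+1$. By Definition~\ref{def:datum}(b), there are therefore $y_x\in K_x$ with $\|h-sv_1^Q-\wp(y_x)\|\leq Q\nu+1$. Approximate the $y_x$ by $y\in\cO(U)$ as in \eqref{eq:approx}. Since $\|\wp(y-y_x)\|\leq p$, the function
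\[f=h-sv_1^Q-\wp(y)\]
lies in $\cR_{Q\nu+1}$. By Lemma~\ref{lem:pbasis}, $f=\sum s^lf_l^p$ with
\[\|f_l\|\leq(Q/p)\nu+p+1\leq2\mu+(Q/p-1)\nu.\]
So $f_l\in\cG_{Q/p+1}$ and $f\in\mathcal F_{p+Q/p}\subset\mathcal F_Q$.
\end{proof}

The genus of $C$ appears in none of these estimates. This is why the degree of the hypersurface can be kept fixed; only the number $r$ of variables grows.

\section{Igusa data attached to Shimura curves}\label{sec:igusa}

We keep the notation of \S\ref{sub:carayol}, and assume that the ramification index $e$ of $\gp$ over $p$ satisfies
\[e\geq\kappa^4 .\]
Under this assumption the formal modules involved are additive to high order (\S\ref{sub:formal}). This lets us define a function $s$ on a covering of $I_1$ (\S\ref{sub:s}) and compute everything at the supersingular points (\S\ref{sub:ss}).

\subsection{Formal modules}\label{sub:formal}

Let $\Sigma(a_1,a_2)$ be the formal $\cO$-module over $\cO[a_1,a_2]$ whose logarithm $\log T=\sum_i l_iT^{\kappa^i}$ is defined by
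\[\varpi\log T=\varpi T+\log(a_1T^\kappa)+\log(a_2T^{\kappa^2}).\]
Over $\Fbar$, the module $\Sigma(1,0)$ has height $1$. Over $\Fbar[[a]]$, the module $\Sigma(a,1)$ is the universal deformation of the module of height $2$. See \cite[\S21]{Hazewinkel} and \cite[\S\S5, 12]{GrossHopkins}. A root of unity $\zeta\in\cO$ of order dividing $\kappa-1$ acts by $T\mapsto\zeta T$.

\begin{lemma}\label{lem:additive}
Modulo $\varpi$, the series $T+_\Sigma T'$ agrees with $T+T'$ in degrees $\leq e$, and $[\varpi](T)=a_1T^\kappa+_\Sigma a_2T^{\kappa^2}$.
\end{lemma}

\begin{proof}
By induction $\varpi^il_i\in\cO[a_1,a_2]$. So $\log_1T=\varpi^{-1}\log(\varpi T)$ has integral coefficients. Its exponents are powers of $p$, so it is additive modulo $p$. Hence $\varpi^{-1}(\varpi T+_\Sigma\varpi T')\equiv T+T'$ modulo $\varpi^e$. The coefficients of $T+_\Sigma T'$ in a degree $j$ with $2\leq j\leq e$ are therefore divisible by $\varpi^{e+1-j}$. Finally,
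\[[\varpi](T)=\log^{-1}(\varpi T)+_\Sigma a_1T^\kappa+_\Sigma a_2T^{\kappa^2},\]
and $\log^{-1}(\varpi T)=\varpi\log_1^{-1}(T)$ vanishes modulo $\varpi$.
\end{proof}

In particular, modulo $\varpi$ the coordinate $T$ identifies the subgroup $T^\kappa=0$ of $\Sigma$ with the group $\alpha_\kappa$. Let $\cT$ be an $\alpha_\kappa$-torsor over an affine scheme. It carries a function $Z$ with $Z(z+c)=Z(z)+c$ for $c\in\alpha_\kappa$, unique up to a function on the base. Then $Z^\kappa$ is a function on the base, well defined modulo $\kappa$-th powers and compatible with base change. We call it the \emph{class} of $\cT$.

\begin{lemma}\label{lem:torsor}
Specialize $a_1,a_2$ to elements of $\Fbar[[u]]$. Let $\cT$ be the subscheme $T^\kappa=u$ of $\Sigma$, on which $\alpha_\kappa$ acts by $+_\Sigma$. Then the class of $\cT$ is $u+O(u^{\kappa^3})$.
\end{lemma}

\begin{proof}
If $T'^{\,\kappa}=0$, then $T+_\Sigma T'\equiv T+T'$ modulo $T^{e-\kappa}$, hence modulo $T^{\kappa^3}=u^{\kappa^2}$. So $Z-T$ is invariant modulo $u^{\kappa^2}$, that is, $Z-T\in\Fbar[[u]]+u^{\kappa^2}\cO(\cT)$. Now raise to the power $\kappa$.
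\end{proof}

\subsection{The function $s$}\label{sub:s}

Let $\omega$ be the cotangent line bundle of $E$ on $M$. If $[\varpi](T)=aT^\kappa+\cdots$ in a local coordinate $T$, the Hasse invariant is the section $a\,(dT)^{\kappa-1}$ of $\omega^{\kappa-1}$. It is invertible on the ordinary locus. Let $U\to I_1$ be the finite \'etale covering obtained by extracting a $(\kappa-1)$-th root $\eta\in\omega$ of it. Let $C$ be the smooth compactification of $U$ and $D=C\setminus U$. By Theorem~\ref{thm:carayol}(a), $D$ meets every component of $C$. Thus $U$ and $I_1$ are affine.

Over $U$, the connected part $N$ of $E_1$ is locally of the form $\Spec\cO_U[T]/(T^\kappa)$. The group $\F_\kappa^*$ acts on its augmentation ideal by $\kappa-1$ distinct characters. So $N$ has a unique coordinate which is $\F_\kappa^*$-equivariant and has differential $\eta$. Over each completed local ring of $U$, the connected part of $E$ is $\Sigma(1,0)$ and this coordinate is a multiple of $T$. It is therefore additive, and identifies $N$ with $\alpha_\kappa$.

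The fibre of $E_1\to E_1^{\mathrm{et}}$ over the tautological generator is thus an $\alpha_\kappa$-torsor over $U$. Let $s\in\cO(U)$ represent its class.

\begin{proposition}\label{prop:etale}
The form $ds$ has no zero on $U$.
\end{proposition}

\begin{proof}
The curve $U$ is \'etale over $M$. Over the completed local ring at a point of $U$, the module $E$ is therefore the universal deformation of $\Sigma(1,0)\times F_\gp/\cO$. Deformations of this module are extensions of $F_\gp/\cO$ by $\Sigma(1,0)$. They are classified by the points $u$ of $\Sigma(1,0)$, the fibre over $\varpi^{-1}$ being $[\varpi]^{-1}(u)$ (the Serre--Tate parameter; see \cite[\S4]{Drinfeld}). We may identify the tautological generator with $\varpi^{-1}$. By universality, $u$ is a uniformizer.

Here $[\varpi](T)=T^\kappa$, and $\eta=\zeta\,dT$ with $\zeta\in\F_\kappa^*$. By Lemma~\ref{lem:torsor}, $s=\zeta u+O(u^2)$ modulo $\kappa$-th powers.
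\end{proof}

\subsection{The supersingular points}\label{sub:ss}

The covering $I_2\to I_1$ has group $(1+\gp)/(1+\gp^2)\simeq\F_\kappa$. A non-trivial character of this group has order $p$. As $I_1$ is affine, the sheaf it defines is $\cL(h)$ for some $h\in\cO(I_1)\subset\cO(U)$.

\begin{theorem}\label{thm:datum}
For every non-trivial character, $(C,D,s,h)$ is an Igusa datum over $\Fbar$.
\end{theorem}

\begin{proof}
Condition (a) is Proposition~\ref{prop:etale}. Let $x\in D$. Over the completed local ring $\Fbar[[a]]$ of $M$ at the image of $x$ we have $E=\Sigma(a,1)$. By Lemma~\ref{lem:additive},
\[[\varpi](T)=g(T^\kappa),\qquad g(T)=aT+T^\kappa+O(T^{e+1}).\]
Let $x_2$ be a point of exact order $\gp^2$ over an algebraic closure of $\Fbar((a))$, and let $x_1=[\varpi](x_2)$. Their images in the \'etale quotients have coordinates $\xi=x_2^{\kappa^2}$ and $u=x_1^\kappa$. These satisfy
\begin{equation}\label{eq:local}
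a+u^{\kappa-1}+O(u^{e})=0,\qquad a^\kappa\xi+\xi^\kappa+O(\xi^{e+1})=u .
\end{equation}
The first equation shows that the local field of $I_1$ is $\Fbar((u))$. Write $\eta=\eta_0\,dT$, so that $\eta_0^{\kappa-1}=a$. Then
\[\eta_0=cu\bigl(1+O(u^{\kappa^2})\bigr)\in\Fbar((u)),\qquad c^{\kappa-1}=-1.\]
Hence $K_x=\Fbar((u))$.

The torsor defining $s$ is given by $T^\kappa=u$, and the coordinate on $N$ is $\eta_0T$. By Lemma~\ref{lem:torsor}, $s$ is congruent modulo $\kappa$-th powers to
\[s_x=\eta_0^\kappa\bigl(u+O(u^{\kappa^3})\bigr)=c^\kappa u^{\kappa+1}\bigl(1+O(u^{\kappa^2})\bigr).\]

The second equation of \eqref{eq:local} gives $\ord_x\xi=1/\kappa$. So the local extension $K_x(\xi)$ defined by $I_2\to I_1$ is totally ramified of degree $\kappa$. Put $y=\xi/u^\kappa$ and divide that equation by $u^{\kappa^2}$. Since $e\geq\kappa^4$, we get
\[y^\kappa-y=u^{1-\kappa^2}+(\text{an element of positive order}).\]
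By Hensel's lemma, $K_x(\xi)$ contains a root $y_0$ of $y_0^\kappa-y_0=u^{1-\kappa^2}$. This root has order $1/\kappa-\kappa$, so it generates the extension. The non-trivial characters of the extension thus correspond to the classes of $\beta u^{1-\kappa^2}$ modulo $\wp(K_x)$, with $\beta\in\F_\kappa^*$. Our character is one of them, since the extension is totally ramified. So $h\in\beta u^{1-\kappa^2}+\wp(K_x)$ for some $\beta\neq0$.

Set $\theta_x=\beta c^{-1}u^{-\kappa-1}$. Then $s_x\theta_x^\kappa=\beta u^{1-\kappa^2}+O(u)$, which proves condition (b).
\end{proof}

\section{Frobenius eigenvalues of Igusa curves}\label{sec:eigen}

Let $\alpha$ be a Weil integer of weight $1$. Write $\alpha\sim\alpha'$ if a positive power of $\alpha$ equals a positive power of $\alpha'$. We first obtain $\alpha$ from a CM field with a prescribed completion (\S\ref{sub:CM}), and then find it in the cohomology of an Igusa datum (\S\ref{sub:wild}).

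\subsection{A CM type with prescribed completion}\label{sub:CM}

\begin{lemma}\label{lem:CM}
There are a CM field $K$, a CM type $\Phi$ of $K$ and a prime $\gP\neq\overline\gP$ of $K$ with the following properties. The residue field of $\gP$ is $\F_\kappa$ and its ramification index over $p$ is at least $\kappa^4$. If $\gamma$ generates a positive power of $\gP$, then $\prod_{\varphi\in\Phi}\varphi(\gamma)\sim\alpha$.
\end{lemma}

\begin{proof}
The slopes of $\alpha$ are the rational numbers $\ord(\alpha)/\ord(q)\in[0,1]$, where $\ord$ runs over the $p$-adic valuations. Choose a finite extension $\Lambda$ of $\Q_p$ with residue field $\F_\kappa$, whose ramification index is at least $\kappa^4$ and is a common denominator of the slopes. Let $d=[\Lambda:\Q_p]$.

By Krasner's lemma and weak approximation, $\Lambda$ is a completion of a totally real field. Let $L$ be a Galois CM field containing that field, the number $\alpha$, and an imaginary quadratic field in which $p$ splits. Let $\Gamma=\Gal(L/\Q)$ and let $\iota\in\Gamma$ be complex conjugation, which is central. Fix a $p$-adic valuation $\ord$ of $L$, with decomposition group $\Delta$. Then $\iota\notin\Delta$. The completion of $L$ contains a copy of $\Lambda$, fixed by a subgroup $\Delta'$ of index $d$ in $\Delta$.

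The function $\delta(\sigma)=\ord(\sigma\alpha)/\ord(q)$ is defined on $\Delta\backslash\Gamma$ and satisfies $\delta(\iota\sigma)=1-\delta(\sigma)$. The fibres of $\Delta'\backslash\Gamma\to\Delta\backslash\Gamma$ have $d$ elements, and $\iota$ acts freely on $\Delta\backslash\Gamma$. We can therefore choose $\Psi\subset\Delta'\backslash\Gamma$, with complement $\iota\Psi$, having $d\,\delta(\sigma)$ elements above each coset $\Delta\sigma$.

Let $K=L^{\Delta'}$, let $\gP$ be the prime defined by $\ord$, and let $\Phi=\Psi^{-1}\subset\Gamma/\Delta'$. Then $K$ is a CM field with $K_\gP=\Lambda$, and $\Phi$ is a CM type. As $K$ contains the imaginary quadratic field, $\gP\neq\overline\gP$. For $\tau\in\Gamma$, the number $\ord(\tau\gamma)$ equals $\ord(\gamma)$ if $\tau\in\Delta$, and is $0$ otherwise. Hence
\[\ord\Bigl(\sigma\prod_{\varphi\in\Phi}\varphi(\gamma)\Bigr)=\ord(\gamma)\cdot\#\{\varphi\in\Phi\mid\varphi^{-1}\subset\Delta\sigma\}=\ord(\gamma)\,d\,\delta(\sigma).\]
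So the divisors of $\prod\varphi(\gamma)$ and $\alpha$ are proportional, and a quotient of suitable positive powers of these numbers is a unit. The product of this unit with its complex conjugate is a positive rational number, hence $1$. By Kronecker's theorem, the unit is a root of unity.
\end{proof}

\subsection{The wildly ramified part of the cohomology}\label{sub:wild}

\begin{theorem}\label{thm:eigen}
There is an Igusa datum $(C,D,s,h)$ over $\Fq$ such that $\alpha$ is a Frobenius eigenvalue on $H^1_c(U,h)$.
\end{theorem}

\begin{proof}
Take $K,\Phi,\gP$ as in Lemma~\ref{lem:CM}. Let $F$ be the maximal real subfield of $K$ and $\gp$ the prime below $\gP$. Then $F_\gp=K_\gP$, so \S\ref{sec:igusa} applies. Let $\mathfrak q$ be a prime of $F$ inert in $K$.

Choose an algebraic Hecke character $\lambda$ of $K$ of type $\Phi$. Characters of finite order exist with prescribed components at finitely many places \cite[Chapter~X]{ArtinTate}. After twisting, we may thus assume that $\lambda_\gP$ has conductor $\gP^2$, that $\lambda_{\overline\gP}$ is unramified, and that $\lambda_{\mathfrak q}$ differs from its conjugate.

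Let $\pi$ be the cuspidal representation of $GL_2$ over $F$ induced from $\lambda$ \cite[\S12]{JL}. It has parallel weight $2$ and is supercuspidal at $\mathfrak q$. Its component $\pi_\gp$ is the irreducible principal series attached to $\lambda_\gP$ and $\lambda_{\overline\gP}$. The representation $\sigma(\pi)$ is induced from the $\ell$-adic character of $\lambda$. By Lemma~\ref{lem:CM}, its two Frobenius eigenvalues at $\gp$ are $\sim\alpha$ and $\sim\bar\alpha$. (The dual normalization of $\sigma(\pi)$ merely exchanges them.) Let $B$ be ramified at all real places but one, and also at $\mathfrak q$ if $[F:\Q]$ is even. Then Theorem~\ref{thm:carayol}(c) applies to $\pi$.

Let $\mathfrak g$ be the kernel of $GL_2(\cO/\gp^2)\to GL_2(\cO/\gp)$. We identify both $\mathfrak g$ and, through the trace form, its group of characters with the $2\times2$ matrices over $\F_\kappa$. The representation $\pi_\gp^{(2)}$ is induced from a Borel subgroup of $GL_2(\cO/\gp^2)$. By the choice of the conductors, it contains a character $\chi$ of $\mathfrak g$ given by a triangular matrix with one zero and one non-zero diagonal entry. The trace-zero part of a Borel subalgebra is orthogonal only to matrices with a double eigenvalue. Hence $\chi$ is non-trivial on the trace-zero part of every Borel subalgebra.

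Consider a power of Frobenius which preserves all components of $\widetilde M$. By Theorem~\ref{thm:carayol}(c), the $\chi$-eigenspace of $H^1(\widetilde M)$ contains an eigenvector for it with eigenvalue $\sim\alpha$. Choose a component $Y$ on which this vector is non-zero. By Theorem~\ref{thm:carayol}(b), $Y$ is stable under the trace-zero part of a Borel subalgebra of $\mathfrak g$, which acts through the Galois group of $I_2\to I_1$. The restriction of our vector to $Y$ therefore transforms by a non-trivial character of that Galois group.

The $H^1$ of a projective curve is a quotient of the $H^1_c$ of any dense open subset. So an eigenvalue $\sim\alpha$ occurs in $H^1_c(I_1,h)$ for some $h$ as in \S\ref{sub:ss}, and hence in $H^1_c(U,h)$ by \S\ref{sub:AS}(b). By Theorem~\ref{thm:datum} we have an Igusa datum over $\Fbar$. For $m$ sufficiently divisible, it descends to $\F_{q^m}$ and the eigenvalue is exactly $\alpha^m$. We regard the datum over $\Fq$ and apply \S\ref{sub:AS}(c).
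\end{proof}

\section{Consequences for zeta functions and motives}\label{sec:zeta}

We now combine Theorems~\ref{thm:pres} and~\ref{thm:eigen}, first for zeta functions (\S\ref{sub:zeta}) and then for motives (\S\ref{sub:motive}). Examples are given in \S\ref{sub:examples}.

\subsection{Factors of zeta functions}\label{sub:zeta}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Replacing $R(t)$ by $R(qt)$ if necessary, we may assume $i\geq1$. We may also assume $R\neq1$. Write $R=\prod_k(1-\alpha_k^it)$, where the $\alpha_k$ are $i$-th roots of the reciprocal roots of $R$. They are Weil integers of weight $1$.

For each $k$, Theorem~\ref{thm:eigen} gives an Igusa datum such that $\alpha_k$ is an eigenvalue on $H^1_c(U_k,h_k)$. Let $(C,D,s,h)$ be their disjoint union. The space $H^1_c(U,h)^{\otimes i}$ contains $\bigoplus_kH^1_c(U_k,h_k)^{\otimes i}$, so $R$ divides its reciprocal characteristic polynomial.

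By Theorem~\ref{thm:pres} and Proposition~\ref{prop:gadget}, there is a polynomial $W$ of Hermitian type in $2r+1$ variables such that $H^1_c(U,h)(-r)$ is a summand of $H^{2r+1}_c(\A^{2r+1},W)$. Let $W_i$ be the sum of $i$ copies of $W$ in disjoint sets of variables. It is again of Hermitian type, in $n=i+2ir$ variables. By the K\"unneth formula and Lemma~\ref{lem:hermitian}, $H^1_c(U,h)^{\otimes i}(-ir)$ is a summand of $H^n(X_{W_i})^{\mathrm{prim}}$. We take $X=X_{W_i}$ and $j=ir$.
\end{proof}

\subsection{Motives}\label{sub:motive}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
Apply the preceding construction with $i=1$ to $R=\det(1-t\,\mathrm{Frob}\mid H^1(A))$, and let $X=X_W$. Let $Y^\circ\to U'$ be the covering $\wp(z)=\tilde h$ and $Y$ its smooth compactification. Let $J$ be the isogeny factor of the Jacobian of $Y$ cut out by the non-trivial characters of $\F_p$. The natural map
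\[\bigoplus_{b\in\F_p^*}H^1_c(U',b\tilde h)\longrightarrow H^1(J)\]
is surjective, with kernel of weight $0$. Its source is pure of weight $1$, by Proposition~\ref{prop:gadget} and Lemma~\ref{lem:hermitian}. So it is bijective. By Tate's theorem \cite{Tate}, $A$ is then an isogeny factor of $J$. It remains to show that $h^1(J)(-r)$ is a summand of $h(X)$.

Let $\Xi\subset X^\circ$ be the inverse image of $U'\times\A^r$. By \eqref{eq:Omega}, the formula $z=y_1-\Omega$ defines a finite \'etale map $\Xi\to Y^\circ\times\A^r$. The closure in $X\times Y$ of the graph of $\Xi\to Y^\circ$ is a correspondence $h(X)\to h(Y)(-r)$. As $\Xi$ is closed in $X^\circ$, it acts on classes coming from $H^{2r+1}_c(X^\circ)$ by restriction to $\Xi$ followed by the trace map to $Y^\circ$.

Let $\Pi\in\Q[\F_Q]$ be the projector onto the components considered in Lemma~\ref{lem:hermitian}. It is symmetric and defined over $\Fq$. Composing $\Pi$, the above correspondence and the projection to $J$, we get a morphism
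\[\phi\colon h(X)\longrightarrow h^1(J)(-r).\]
By Proposition~\ref{prop:gadget}, it induces an isomorphism from $\Pi H^*(X)$ onto $H^1(J)(-r)$. By Poincar\'e duality, its transpose ${}^t\phi\colon h^1(J)(-r)\to h(X)$ induces an isomorphism onto $\Pi H^*(X)$. Thus $\phi\circ{}^t\phi$ is an element of $\mathrm{End}(J)\otimes\Q$ which is bijective on $H^1(J)$. It is therefore invertible, and $\phi$ has a section.
\end{proof}

\begin{corollary}\label{cor:all}\leavevmode
\begin{enumerate}
\item The zeta function of any variety over $\Fq$ is a finite product of terms $R(q^{-j}t)^{\pm1}$, where each $R$ divides $P_X$ for some smooth hypersurface $X$ of degree $Q+1$.
\item The rigid tensor category of Chow motives generated by the smooth hypersurfaces of degree $Q+1$ over $\Fq$ contains the motives of all abelian varieties over $\Fq$.
\item Assume Tate's conjecture on the orders of the poles of zeta functions, for all smooth projective varieties over finite fields. Then every simple numerical motive over $\Fq$ is a Tate twist of a summand of the motive of such a hypersurface.
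\end{enumerate}
\end{corollary}

\begin{proof}
The Frobenius eigenvalues on cohomology with compact support are Weil integers \cite[\S3.3]{Deligne}, so (a) follows from Theorem~\ref{thm:zeta}. The motive of $A$ is a sum of symmetric powers of $h^1(A)$, so (b) follows from Theorem~\ref{thm:motive}. Under the hypothesis of (c), a simple motive is determined by any one of its Frobenius eigenvalues \cite[\S2]{Milne}, and we apply Theorem~\ref{thm:zeta} again.
\end{proof}

\subsection{Examples}\label{sub:examples}

\begin{example}[Small characteristics]
The smallest admissible constants are the following.
\begin{center}\begin{tabular}{c|c|c|c|c}
$p$ & degree $Q+1$ & $\nu$ & $\mu$ & $\kappa$\\\hline
$2$ & $9$ & $64$ & $34$ & $2^{10}$\\
$3$ & $10$ & $81$ & $44$ & $3^7$\\
$5$ & $26$ & $625$ & $318$ & $5^7$
\end{tabular}\end{center}
For instance, in characteristic $3$, every factor found in \cite{Goutet1} for a Dwork hypersurface of any degree reappears, after a twist, in a smooth hypersurface of degree $10$.
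\end{example}

\begin{example}[Fields of eigenvalues]
Jacobi sums lie in abelian fields. By contrast, let $K$ be any CM field in which $p$ splits completely, and let $\gamma$ generate $\gP^m$ for a prime $\gP$ above $p$. Then $p^m\gamma/\bar\gamma$ is a Weil integer over $\F_p$. It generates $K$, because its valuation is maximal at $\gP$ only. So $K$ is generated by a reciprocal root of $P_X$ for a smooth hypersurface $X$ of degree $Q+1$ over $\F_p$.
\end{example}

\begin{example}[Ramanujan's function]
For every prime $p$ there are $j$ and a smooth hypersurface $X$ of degree $Q+1$ over $\F_p$ such that $1-\tau(p)p^jt+p^{11+2j}t^2$ divides $P_X$.
\end{example}

\appendix
\section{List of notations}\label{sec:notation}

\begin{center}\begin{tabular}{lp{9cm}l}
$Q$ & a power of $p$, at least $\max(p^2,8)$ & \S1\\
$\nu,\mu,\kappa$ & $Q^2$, $\lceil\nu/2\rceil+p$ and $pQ\nu$ & \S\ref{sec:prelim}\\
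$H^i_c(Y,f)$ & cohomology of the Artin--Schreier sheaf of $f$ & \S\ref{sub:AS}\\
$X_W$ & closure of $y^Q-y=W$ & \S2.2\\
$M,\widetilde M$ & reduction in level $1$; normalized reduction in level $\gp^2$ & \S\ref{sub:carayol}\\
$I_1,I_2$ & Igusa coverings of the ordinary locus & \S\ref{sub:carayol}\\
$\mathcal F_m$ & polynomials of degree $\leq m$ in $s$ and the $c_i^p$ & \S\ref{sub:pres}\\
$\cG_m$ & polynomials of degree $\leq m$ in the $c_i$ & \S\ref{sub:RR}\\
$\cR_j$ & functions with poles of order $\leq j(\kappa+1)$ along $D$ & \S\ref{sub:RR}\\
$e$ & ramification index of $\gp$, at least $\kappa^4$ & \S\ref{sec:igusa}
\end{tabular}\end{center}

\end{document}
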